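\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hd}{\mathcal{H}_d}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thAA}{Theorem A$'$}
\newtheorem*{corB}{Corollary B}

\title[Newhouse sinks and weak stability]{Newhouse sinks and weak stability for dissipative polynomial automorphisms of $\cc^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dujardin and Lyubich asked whether a weakly stable family of dissipative polynomial automorphisms of $\cc^2$ can have infinitely many sinks. We show that this cannot happen by Newhouse's mechanism. In a non-constant weakly stable family of dissipative H\'enon maps, only finitely many sinks spend a bounded time away from a given hyperbolic set. No transversality, genericity or non-resonance is assumed, and the Jacobian may have any modulus less than 1. More precisely, a sink of this kind with large period forces homoclinic bifurcations in every direction of parameter space, including the directions along which the sink persists. The proof rests on a bound for the slopes of the Newton polygons of certain discriminants, which is independent of their degree. For arbitrary sinks the question remains open.
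\end{abstract}

\maketitle

\section*{Introduction}

A surface diffeomorphism may have infinitely many sinks. Newhouse \cite{Ne} found such maps near homoclinic tangencies, and Buzzard \cite{Bu} found them among the polynomial automorphisms of $\cc^2$. Palis predicted that tangencies are the only obstruction to hyperbolicity (see \cite{PT}). In the complex setting his prediction reads as follows.

\begin{conj}[Palis]
Among the complex H\'enon maps of a given degree, those which are hyperbolic or have a homoclinic tangency form a dense set.
\end{conj}

Dujardin and Lyubich \cite{DL} call a holomorphic family \emph{weakly stable} if its periodic orbits do not change type. They proved that when the Jacobian is smaller than $1/d^2$ in modulus, $d$ being the dynamical degree, tangencies are dense outside the weakly stable locus. It remains to understand what weak stability says about an individual map. Berger and Dujardin \cite{BD} showed that a weakly stable family with one hyperbolic member consists of hyperbolic maps. Without such a member much less is known. In particular, it is asked in \cite{DL} whether weak stability implies that there are finitely many sinks. In one variable the number of sinks is bounded by the number of critical points, and this bound has no analogue here.

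One may try to destroy the sinks by moving the parameter. This requires a transversality statement which is not available, and infinitely many sinks do persist along certain holomorphic families \cite{MPT}. One may also use moduli of stability. Dujardin \cite{Du} proved in this way that a persistent homoclinic tangency of a saddle with multipliers $u$ and $s$ is incompatible with weak stability, unless $\log|u|/\log|s|$ is constant. This leaves out the resonant families, and the tangencies between non-periodic leaves of a hyperbolic set.

\medskip

We show that the sinks themselves create bifurcations. Let $U$ be a small neighborhood of a hyperbolic set (always compact and of saddle type). Adapting a term of Gorodetski and Kaloshin \cite{GK}, who studied how often such sinks occur for real surface maps, we call \emph{cyclicity} of a periodic orbit the number of its points outside $U$. The sinks that Newhouse's argument produces from a given robust tangency cross the fold once per period, so they have bounded cyclicity.

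\begin{thA}
Let $(f_\la)_{\la\in\Lambda}$ be a weakly stable family of dissipative polynomial automorphisms of $\cc^2$ of dynamical degree $d\geq2$, with $\Lambda$ connected. Assume that some saddle has a non-constant stable multiplier. Then every hyperbolic set of any $f_\la$ has a neighborhood $U$ such that, for every $r$, only finitely many sinks of $f_\la$ have at most $r$ points outside $U$.
\end{thA}

Some assumption is needed to exclude constant families. Let $\Hd$ be the space of H\'enon maps $(x,y)\mapsto(q(x)+ay,x)$, with $q$ monic and centered of degree $d$. By the multiplier rigidity theorem of Cantat and Dujardin \cite{CD}, the assumption on multipliers holds for \emph{every non-constant} weakly stable dissipative family in $\Hd$. Thus a dissipative H\'enon map with infinitely many sinks of bounded cyclicity has no non-trivial weakly stable deformation.

We have not been able to remove the bound on the cyclicity. So Theorem A answers the question of \cite{DL} only in part, and it does not settle the conjecture above. It follows from a uniform statement, which needs only one sink at a time and produces tangencies directly.

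\begin{thAA}
Let $(f_\la)_{\la\in\dd}$ be a holomorphic family of dissipative polynomial automorphisms of dynamical degree $d\ge2$, and let $p$ be a saddle of $f_0$ whose stable multiplier is non-constant in $\la$. Every hyperbolic set of $f_0$ has a neighborhood $U$, depending only on $f_0$ and on this set, with the following property.

Let $(f^k_\la)_{\la\in\dd}$ be holomorphic families of such automorphisms converging locally uniformly to $(f_\la)$. Assume that $f_0^k$ has a sink whose period tends to infinity with $k$ and whose number of points outside $U$ is bounded. Then for large $k$ the orbit of $p$ has a non-persistent homoclinic tangency in the family $(f^k_\la)$, at a parameter $\la_k\to0$.
\end{thAA}

The tangencies on which the sinks accumulate may have any order, and need not be unfolded by the family. When a quadratic tangency is generically unfolded, the parameter windows in which the resulting sinks exist are thin across the tangency hypersurface and long in the directions parallel to it. The next corollary says that weak stability does not follow these windows.

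\begin{corB}
Let $\mathcal N\Subset\Hd$ be an open set whose closure consists of dissipative maps. Let $f_k\to f\in\mathcal N$, and assume that $f_k$ has a sink of period tending to infinity and of bounded cyclicity relative to a hyperbolic set of $f$. Then every sequence of weakly stable holomorphic disks $\dd\to\mathcal N$ centered at $f_k$ converges to the constant $f$.
\end{corB}

Let us explain the mechanism for a sink which crosses a quadratic fold once. Its return map is close to a quadratic polynomial on a huge disk. Pulling back the stable lamination of the hyperbolic set $j$ times, we obtain around the critical value a fine mesh of stable leaves, with an approximate rotational symmetry of order $2^j$. At scales larger than its cells, such a mesh moves in a Lipschitz way. The tips of the folded unstable leaves are present at all scales around the critical value, and they move with H\"older exponent $\log|\mu_\la|/\log|\mu_0|$, where $\mu_\la$ is the stable multiplier of $p$. So some tips must cross the mesh. Comparing stable and unstable scales near a fold is a classical idea, used for H\'enon maps in \cite{LM,YY,Du}. What is new here is that the sink makes one side of the comparison rigid, so that no resonance can compensate for the variation of $\mu_\la$.

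In general there is no normal form for the return map, and the proof has two steps.
\begin{itemize}
\item[-] Step 1: we record all near-tangencies along a piece of orbit in a discriminant, a function of two variables. If there are no homoclinic bifurcations, the long edges of its tropical curve have slope bounded by a constant \emph{independent of the degree}.
\item[-] Step 2: near a sink there are horizontal disks which meet the strong stable manifold many times and follow the sink for many periods. Step 1 lets us deform such a disk into a single horizontal graph without losing intersection points, until there are too many of them.
\end{itemize}

Section \ref{sec:prel} codes the sinks by crossed mappings. Section \ref{sec:ss} studies their strong stable manifolds; this is where dissipation is used. Discriminants are introduced in \S\ref{sec:disc}, Step 1 is carried out in \S\ref{sec:slope}, and Step 2 in \S\ref{sec:proof}.

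We write $u\lesssim v$ if $u\le Cv$, and $u\asymp v$ if $u\lesssim v\lesssim u$. The positive constants $c,C$ may change from line to line and never depend on $k$. We extract subsequences freely. The disk of radius $\rho$ about $0$ is $\dd_\rho$.

\section{Preliminaries}\label{sec:prel}

\subsection{Basics}
Let $f$ be a polynomial automorphism of dynamical degree at least 2. Its Jacobian is constant. The sets $K^\pm$ of points with bounded forward or backward orbit are closed, and $K^+\cap K^-$ is compact. There are finitely many periodic points of each period \cite{FM}. Every saddle has transverse homoclinic points, and any two saddles have transverse heteroclinic points \cite{BLS}.

A tangency between holomorphically moving disks of $W^u(p)$ and $W^s(p)$ is \emph{persistent} if these disks are tangent, near the same point, for all nearby parameters. We use two results of \cite{DL} on dissipative families. In a weakly stable family, saddles persist as saddles and homoclinic tangencies are persistent. Conversely, if all the saddles of one member persist as saddles, the family is weakly stable.

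\subsection{Crossed mappings}
We use a variant of a notion of Hubbard and Oberste-Vorth \cite{HO}. A \emph{box} is an affine image of $\dd^2$, with coordinates $(x,y)$. Fix $\theta<1$. A \emph{horizontal graph} is a set $\{y=\gamma(x)\}$ with $\gamma:\dd\to\dd_\theta$ holomorphic. Vertical graphs are defined symmetrically. A \emph{vertical curve} is a closed analytic curve of the box lying in $\{|x|<\theta\}$. Its degree is that of its projection to $y$, and equals its intersection number with any graph $\{y=\gamma(x)\}$ with $\sup|\gamma|<1$.

A \emph{crossed mapping} from a box $B$ to a box $B'$ is the restriction of an iterate $g$ of $f$ to an open set $M\subset B\cap g^{-1}(B')$ such that:
\begin{enumerate}
\item[(i)] $(y,x\circ g):M\to\dd^2$ is proper; its degree is the \emph{degree} of the mapping;
\item[(ii)] $|x|$ and $|y\circ g|$ are bounded on $M$ by a constant smaller than $\theta$;
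\item[(iii)] $M$ is defined by requiring finitely many iterates to lie in given convex open sets.
\end{enumerate}
Crossed mappings compose, and their degrees multiply. By (iii) and the maximum principle, $M$ and $g(M)$ meet any holomorphic disk in simply connected pieces. We regard crossed mappings as \emph{arrows} between boxes. A point \emph{follows} a path of arrows if it lies in the domain of their composition. By (i) and (ii), the points which follow an infinite path form a closed subset of the first box.

Let $E$ be a hyperbolic set of $f_0$, with an adapted norm. For $\e'\ll\e\ll1$, cover $E$ by finitely many balls of radius $\e'$ centered on $E$, and let $U$ be their union. Around each center place a box of size $\e$, whose $x$ and $y$ axes are the unstable and stable directions. For a suitable $\theta$, the map $f_0$ is a crossed mapping of degree 1 from one box to another whenever it sends the first center to within $C\e'$ of the second. These arrows are called \emph{regular}. They persist for maps close to $f_0$, and any piece of orbit in $U$ follows a regular path. Each box lies on a bi-infinite regular path.

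The usual graph transform and bounded distortion estimates hold, uniformly for maps close to $f_0$.
\begin{enumerate}
\item[(D1)] A regular path transforms horizontal graphs into horizontal graphs. It has a contraction factor $\kappa>0$ with the following property. If $\Delta,\Delta'$ are horizontal graphs and $z\in\Delta$ follows the path, then the vertical distance from the image of $z$ to the transform of $\Delta'$ is comparable to $\kappa$ times the vertical distance from $z$ to $\Delta'$. The same holds for pull-backs of vertical graphs, with a factor $\kappa'$.
\item[(D2)] For a path of length $l$ we have $e^{-Cl}\lesssim\kappa,\kappa'\lesssim e^{-cl}$. When two paths are concatenated, these factors multiply up to a bounded factor.
\end{enumerate}
The points which follow an infinite regular path form a vertical graph. It is a local stable manifold, and the corresponding global stable manifold is an injectively immersed copy of $\cc$ in $K^+$ \cite{BS}. The same goes for unstable manifolds.

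\subsection{Coding the sinks}
From now on we are in the setting of Theorem A$'$. We usually omit $k$ from the notation.

\begin{lem}\label{lem:coding}
After extraction, one can add to the regular arrows finitely many \emph{special} arrows, defined for all maps close to $f_0$, so that the following holds. The $k$th sink follows a closed path of length $n=n_k\to\infty$, and stays in fixed compact subsets of the domains of the arrows. This path has a fixed number $r\ge1$ of special arrows, separated by regular \emph{stretches} whose lengths tend to infinity.
\end{lem}

\begin{proof}
A cycle contained in $U$ is a saddle, so each sink leaves $U$. We may assume that the number of its points outside $U$ is constant, and that each time gap between them is constant or tends to infinity. These points then form $r$ clusters of bounded duration. Put the origin of time in one cluster. We may assume that the orbits converge to an orbit $(z_t)$ of $f_0$, and that for some $T$ and each $|t|\ge T$ the box $B_t$ used at time $t$ is eventually constant. Then $z_0$ lies on the $T$th image of a local unstable manifold, and on the $T$th preimage of a local stable manifold.

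This intersection is isolated. Otherwise, let $\Omega\neq\emptyset$ be the open set of points of the global unstable manifold $W^u\simeq\cc$ near which it coincides with the global stable manifold $W^s\simeq\cc$. The transition map $h:\Omega\to\cc$ is injective, and tends to infinity at every boundary point of $\Omega$. By Rad\'o's theorem applied to $1/h$, the set $\cc\setminus\Omega$ is discrete. So $W^u\subset K^+\cap K^-$, which contradicts Liouville's theorem.

Take a small ball $N$ around $z_0$ whose closure contains no other intersection point, with $f_0^{\pm T}(\overline N)\subset B_{\pm T}$. For large $T'$, the points of $\overline N$ whose iterates lie in $\overline{B_t}$ for $T\le|t|\le T'$ form a compact subset of $N$, and this remains true for nearby maps. So the conditions of lying in $N$ at time $0$ and in $B_t$ for $T\le|t|\le T'$ define a crossed mapping from $B_{-T'}$ to $B_{T'}$. This is the special arrow of the cluster.
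\end{proof}

Time is now counted in arrows along the periodic path. We write $B_t$ for the box and $z_t$ for the point of the sink at time $t\in\zz$. The degree of one period of the path does not depend on $k$.

\subsection{Test curves}
Let $\mu_\la$ be the stable multiplier of $p$, and let $W^{s/u}(p)$ denote the invariant manifolds of its orbit. For $\xi\neq\xi'$ in $\Xi=\{0,1\}^{\mathbb N}$, let $q(\xi,\xi')$ be the first index at which they differ.

\begin{lem}\label{lem:test}
After shrinking the parameter disk, every box contains the following graphs. They depend holomorphically on $\la$, and the constants are uniform in $\la$, $i$ and $k$.
\begin{enumerate}
\item[(a)] Two horizontal graphs in $W^u(p)$ at positive distance from each other. For each of them, say $\Delta$, and each large $i$, a horizontal graph $\Delta^i\subset W^u(p)$ whose vertical distance to $\Delta$ is everywhere comparable to $|\mu_\la|^i$.
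\item[(b)] Two families $(V_\xi)_{\xi\in\Xi}$ of vertical graphs, at positive distance from each other. In each family $V_\xi\subset W^s(p)$ for a dense set of $\xi$, and the horizontal distance between $V_\xi$ and $V_{\xi'}$ lies between $ce^{-Cq}$ and $Ce^{-cq}$, where $q=q(\xi,\xi')$.
\end{enumerate}
\end{lem}

\begin{proof}
Every box can be reached by a regular path from a closed regular path, and a closed regular path carries a saddle. The stable manifold of this saddle meets $W^u(p)$ transversally. By the inclination lemma, $W^u(p)$ therefore has infinitely many horizontal graphs in each box. Iterating a disk of $W^u(p)$ through a transverse homoclinic point gives disks at distance comparable to $|\mu_\la|^i$ from $W^u_{\rm loc}(p)$. A fixed iterate takes them to the graphs $\Delta^i$.

Symmetrically, $W^s(p)$ has two vertical graphs in each box. Near each of them, take for $V_\xi$ the stable leaves of a small cylinder of a horseshoe containing $p$. The whole construction involves finitely many transverse intersections, so it persists near $f_0$.
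\end{proof}

\section{Strong stable manifolds of the sinks}\label{sec:ss}

In this section $\la=0$. Let $Z_t\subset B_t$ be the set of points which follow the path forever, and let $G_t$ be the crossed mapping given by one period starting at time $t$. As in \cite{DL}, dissipation enters by bounding the order of growth of strong stable manifolds.

\begin{prop}\label{prop:W}
After extraction, there is an integer $\delta$ such that for all $k$ and $t$ there is a smooth connected vertical curve $W_t\subset Z_t$ through $z_t$, of degree at most $\delta$, which lies in the basin of the sink and satisfies $G_t(W_t)\subset W_t$.
\end{prop}

\begin{proof}
Let $b<1$ bound the moduli of the Jacobians. A multiplier $\alpha$ of the sink with smallest modulus satisfies $|\alpha|\le b^{n/2}$. No higher power of $\alpha$ is a multiplier. So there are injective immersions $\psi_t:\cc\to\cc^2$, each the image of the previous one, with $\psi_t(0)=z_t$ and $\psi_{t+n}(\zeta)=\psi_t(\alpha\zeta)$. The set $\psi_t^{-1}(Z_t)$ is open, since $\psi_t(\cc)$ lies in the basin. Let $W_t$ be the image of its component containing $0$. Clearly $G_t(W_t)\subset W_t$. It suffices to show that $W_t$ is a vertical curve of bounded degree for one value of $t$, since the others are components of its pull-backs by less than a period.

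Fix $\eta>0$ so that the ball of radius $\eta$ about $z_t$ lies in the domain of the arrow starting at time $t$. Let $\dd_{\rho_t}$ be the largest disk that $\psi_t$ maps into this ball. Then $\rho_{t+n}\ge b^{-n/2}\rho_t$, and $\rho_{t+1}\le C\rho_t$ by the Schwarz lemma. By Pliss' lemma, a definite proportion of the times $t$ satisfy
\[
\rho_{t+i}\ge b^{-i/4}\rho_t\qquad\text{for all }i\ge0.
\]
Choose such a time whose distance to the special arrows tends to infinity with $k$. Call it $0$ and normalize $\rho_0=1$. Then $\psi_i(\dd_{b^{-i/4}})\subset Z_i$ for $i\ge0$.

Let $k\to\infty$. The paths converge to a regular path, with local stable manifolds $\Sigma_i$. The maps $\psi_0$ converge to an entire map $\psi$, which is non-constant because $\rho_0=1$, and $f_0^i\psi(\dd_{b^{-i/4}})\subset\Sigma_i$. So $\psi$ takes its values in a stable manifold $W^s\simeq\cc$. For $w\in W^s$ and large $i$, the function $y\circ f_0^i\circ\psi-y(f_0^i(w))$ is bounded by 2 on $\dd_{b^{-i/4}}$, and its maximum on $\overline\dd$ is at least $e^{-Ci}$. By Jensen's formula it has a bounded number of zeros in $\dd_{b^{-i/8}}$. Hence $\psi:\cc\to W^s$ has bounded valence, so it is a polynomial.

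It follows that $\psi^{-1}(f_0^{-1}(\Sigma_1\cap\{|y|\le\theta\}))$ is contained in some disk $\dd_L$. For large $k$, the curve $\psi_0(\partial\dd_L)$ is then disjoint from $Z_0$. Since $Z_0$ is closed in $B_0$, the function $y$ is proper on $W_0$. Its degree is at most the number of zeros of $y\circ\psi_0$ in $\dd_L$, which is bounded because $y\circ\psi\not\equiv0$.
\end{proof}

Fix any time, call it $0$, and drop the index from $W$, $Z$ and $G$. Let $\varphi$ be the Weierstrass polynomial in $x$ that defines $W$. Let $Y_i\subset Z$ be the set of points whose $G$-orbit enters $W$ for the first time at step $i$. It is a union of components of the smooth vertical curve $G^{-i}(W)$.

\begin{prop}\label{prop:Y}
Some connected subset of $G(Z)$ contains $z_0$ and meets each of $Y_0,\dots,Y_\delta$.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the open set of points of $Z$ which converge to $z_0$ under $G$. Let $\Omega$ be a component of $\mathcal B\cap\{y=0\}$ which meets $W$. The iterates of $\partial\Omega$ lie in the compact set $(Z\setminus\mathcal B)\cap\{|y|\le\theta\}$, which is disjoint from $W$. So the functions $\varphi\circ G^l$ are bounded away from $0$ on $\partial\Omega$, uniformly in $l$, while they tend to $0$ in $\Omega$.

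Their zero sets in $\Omega$ are finite and increase with $l$, and a zero keeps its multiplicity. If these sets were eventually constant, we could divide by a fixed polynomial and contradict the minimum principle. So $\Omega$ meets $Y_l$ for some $l>\delta$. For $0\le i\le\delta$, the connected set $G^{l-i}(\Omega)$ then meets both $Y_i$ and $G(W)$. The union of these sets with $G(W)$ is as required.
\end{proof}

\section{Discriminants}\label{sec:disc}

Fix a large integer $R$, and consider a stretch $I$ and a later stretch $J$. Let $a$ be the time $R$ steps before the end of $I$. The line $\{y=0\}$ at the beginning of $I$ is transformed into a graph $\{y=\gamma(x)\}$ in $B_a$. Put
\[
P=y-\gamma(x)\quad\text{on }B_a,
\]
and let $\kappa_I$ be the factor $\kappa$ of this part of $I$. We write $\Delta_P$ for the level curves of $P$. Symmetrically, let $a'$ be the time $R$ steps after the beginning of $J$. The line $\{x=0\}$ at the end of $J$ pulls back to a graph $\{x=\gamma'(y)\}$ in $B_{a'}$, with a factor $\kappa'_J$. Put $Q=x-\gamma'(y)$ on $B_{a'}$.

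Let $M\subset B_a$ be the domain of the path from $a$ to $a'$, and suppose that its degree is at most $D$. We regard $Q$ as a function on $M$. The map $(P,Q)$ is proper, of the same degree as the path, over the bidisk of radius $2\rho_*:=1-\theta$. On this bidisk we define the \emph{discriminant}
\[
F(P,Q)=\prod_z\Jac(P,Q)(z),
\]
where $z$ runs over the fiber, with multiplicities. It is holomorphic in $(\la,P,Q)$. It vanishes exactly when the corresponding level curves of $P$ and $Q$ are tangent in $M$.

Let $A=\sum_{\alpha,\beta\le D}a_{\alpha\beta}P^\alpha Q^\beta$ be the Taylor polynomial of $F$ of bidegree $(D,D)$. Let $\|\cdot\|_{\rho,\rho'}$ be the maximum on $\{|P|\le\rho,\ |Q|\le\rho'\}$.

\begin{lem}\label{lem:doubling}
For each $\la$ and $\rho,\rho'\le\rho_*$ we have, with constants depending only on $D$ and $\theta$,
\[
\|F\|_{\rho_*,\rho'}\lesssim\rho^{-D}\|F\|_{\rho,\rho'},\qquad
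\|F\|_{\rho,\rho_*}\lesssim\rho'^{-D}\|F\|_{\rho,\rho'}.
\]
Consequently $\|F-A\|_{\rho,\rho'}\lesssim(\rho+\rho')\|F\|_{\rho,\rho'}$ for $\rho,\rho'\le\rho_*/2$, and $A\ne0$.
\end{lem}

\begin{proof}
On $\Delta_P$, the function $Q$ maps a union of disks properly onto $\dd_{2\rho_*}$. By the Riemann--Hurwitz formula it has fewer than $D$ critical values $w$, counted with multiplicity. These are the zeros of $F(P,\cdot)$.

Up to sign, $F(P,\cdot)$ is the product of $1/x'(Q)$ over the inverse branches $x(Q)$, which are univalent. By Koebe's theorem, $|x''/x'|$ is at most 4 divided by the distance from $Q$ to the critical values and to $\partial\dd_{2\rho_*}$. So the holomorphic function $\partial_QF/F-\sum(Q-w)^{-1}$ is bounded in terms of $D$ on a suitable circle surrounding $\dd_{\rho_*}$, hence inside it. Thus on $\dd_{\rho_*}$ the function $|F(P,\cdot)|$ is comparable to a multiple of $\prod|Q-w|$. This gives the second inequality. The first is symmetric, because $f$ has constant Jacobian. The estimate on $F-A$ follows from Cauchy's inequalities.
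\end{proof}

The \emph{tropical curve} $\T$ is the set of $(u,v)\in\mathbb R^2$ at which
\begin{equation}\label{eq:trop}
\max_{\alpha,\beta}\big(\log|a_{\alpha\beta}|+\alpha u+\beta v\big)
\end{equation}
is attained at least twice, the coefficients being taken at $\la=0$. It consists of straight edges, whose number is bounded in terms of $D$. The slopes $dv/du$ of the non-vertical edges belong to a finite subset of $[-D,D]$.

\section{Slopes in the absence of homoclinic bifurcations}\label{sec:slope}

In this section we assume that for every $k$ all homoclinic tangencies of $p$ are persistent in the family $(f^k_\la)$. The essential point in the next statement is that $\sigma_0$ does not depend on $D$.

\begin{prop}\label{prop:slope}
There is $\sigma_0\geq1$ such that for every $D$ there is $R_0$ with the following property. Let $R,k\ge R_0$, and let $I,J$ be as in \S\ref{sec:disc}, with degree at most $D$. Then no edge of $\T$ of finite slope larger than $\sigma_0$ contains a segment of length $R_0$ lying in the rectangle $[\log\kappa_I,0]\times[\log\kappa'_J,0]$.
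\end{prop}

\subsection{Rulers}
We first place test curves at all scales of the rectangle. Let $\zeta_\la$ be the point of $\{P=0\}$ which follows the last $R$ steps of $I$ and ends on $\{x=0\}$. Let $x_\la$ be its first coordinate. Consider a time $a-l$ in $I$. At $\la=0$, one of the two graphs $\Delta$ of Lemma \ref{lem:test}(a) is at a definite distance from the orbit of $\zeta_\la$ at that time. All these objects are bounded and holomorphic in $\la$, so this remains true on a smaller parameter disk, independent of $k$, $R$ and $l$. We rescale this disk to $\dd$ once and for all.

Transform $\Delta$ and $\Delta^i$ to time $a$. We get graphs $\{P=s_l(\la,x)\}$ and $\{P=s'_l(\la,x)\}$ in $W^u(p)$. If $\kappa_l$ is the factor of these $l$ steps and $l$ is large, (D1) gives
\[
|s_l|\asymp\kappa_l,\qquad|s'_l-s_l|\asymp\kappa_l|\mu_\la|^i\qquad\text{for all }x.
\]
We write $s_l(\la)=s_l(\la,x_\la)$, and likewise for $s_l'$. Symmetrically, pulling back one of the families $(V_\xi)$ from time $a'+l$ gives graphs $\{Q=t_{l,\xi}(\la,y)\}$ and functions $t_{l,\xi}(\la)$.

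To prove the proposition, fix $D$ and suppose that there is a sequence with $R,k\to\infty$ and with segments in the rectangle, of lengths tending to infinity, on edges of a fixed slope $\sigma\geq1$. We must bound $\sigma$ independently of $D$.

Let $(u,v)$ be the midpoint of the segment. Choose $l,l'$ with $|s_l(0)|\asymp e^u$ and $|t_{l',\xi_0}(0)|\asymp e^v$, where $\xi_0\in\Xi$ is fixed. Both indices tend to infinity, and so do their distances to the largest allowed values. By Montel's theorem we may assume that the limits
\[
S_h=\lim\frac{s_{l-h}}{s_l},\qquad S'=\lim\frac{s'_l}{s_l},\qquad T_{h,\xi}=\lim\frac{t_{l'-h,\xi}}{t_{l',\xi_0}}\qquad(h\in\zz,\ \xi\in\Xi)
\]
exist. We call these functions \emph{rulers}. They are holomorphic and zero-free on $\dd$, and $S_0=1$. With constants independent of $D$ and $i$, they satisfy:
\begin{enumerate}
\item[(R1)] for $m\ge0$, both $|S_{h+m}/S_h|$ and $|T_{h+m,\xi}/T_{h,\xi'}|$ lie between $ce^{cm}$ and $Ce^{Cm}$;
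\item[(R2)] $|T_{h,\xi'}/T_{h,\xi}-1|$ lies between $ce^{-Cq}$ and $Ce^{-cq}$, where $q=q(\xi,\xi')$;
\item[(R3)] $|S'-1|\asymp|\mu_\la|^i$, where $\mu_\la$ now refers to the limit family.
\end{enumerate}

\subsection{The limit discriminant}
Let $\mathbf P$ be the projective space of polynomials of bidegree at most $(D,D)$. Consider the holomorphic maps $\A_k:\dd\to\mathbf P$ given by
\[
\A_k(\la)=\big[A\big(\la;\,s_l(\la)P,\ t_{l',\xi_0}(\la)Q\big)\big].
\]
We say that a holomorphic map $\A$ into $\mathbf P$ \emph{respects} a pair of functions $(S,T)$ if $\la\mapsto\A(\la;S(\la),T(\la))$ vanishes identically or nowhere.

\begin{lem}\label{lem:respect}
Let $\chi_k$ be holomorphic maps into $\dd$, converging locally uniformly on some domain to a map $\chi$ into $\dd$. Suppose that $\A_k\circ\chi_k\to\A$. Then $\A$ respects $(S\circ\chi,T_{h,\xi}\circ\chi)$ for all $h$ and $\xi$, where $S$ is $S'$ or any $S_{h'}$.
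\end{lem}

\begin{proof}
By Hurwitz' theorem it is enough to treat a dense set of $\xi$. So we may assume that the two rulers come from graphs $\{P=s(\la,x)\}\subset W^u(p)$ and $\{Q=t(\la,y)\}\subset W^s(p)$. These are level curves of
\[
\tilde P=P-s(\la,x)+s(\la)\quad\text{and}\quad\tilde Q=Q-t(\la,y)+t(\la).
\]
Let $\tilde F$ be the discriminant of $(\tilde P,\tilde Q)$. Since tangencies are persistent, $\tilde F(\la;s(\la),t(\la))$ vanishes identically or nowhere.

Divide $P$ and $\tilde P$ by $s_l$, and $Q$ and $\tilde Q$ by $t_{l',\xi_0}$. By Lemma \ref{lem:doubling}, the function $F$, suitably normalized, converges to $\A$. It remains to show that $\tilde F$ has the same limit, for then Hurwitz' theorem applies.

The differences $\tilde P-P$ and $\tilde Q-Q$ are now bounded. A point of $M$ at which the rescaled $P$ is bounded follows $R\to\infty$ regular steps, so it is at distance $o(1)$ from $\zeta_\la$. As $s(\la,\cdot)/s_l(\la)$ is bounded on $\dd$, we get $\tilde P-P\to0$ at such points. Likewise $\tilde Q-Q\to0$.

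Over a small closed bidisk on which $\A\ne0$, the set $M$ consists of unramified sheets. On each sheet $(\tilde P,\tilde Q)$ tends to the identity as a function of $(P,Q)$. By Koebe's theorem in each variable, as in Lemma \ref{lem:doubling}, the logarithm of $\Jac(P,Q)$ is equicontinuous on each sheet. Hence $\tilde F/F\to1$ locally uniformly outside the zeros of $\A$. So $\tilde F$ converges to $\A$ there, and then everywhere by Cauchy's formula.
\end{proof}

\begin{lem}\label{lem:normal}
The maps $\A_k$ form a normal family.
\end{lem}

\begin{proof}
Otherwise the rescaling lemma of Brody and Zalcman \cite{Br,Za} gives a non-constant entire curve $\A=\lim\A_k\circ\chi_k$ with $\chi$ constant. By Lemma \ref{lem:respect} and (R1), it respects all pairs of constants in a product $\mathcal S\times\mathcal S'$ of two infinite sets. Choose such a pair $(S,T)$ at which $\A$ never vanishes, and normalize $\A(\cdot\,;S,T)=1$.

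The polynomials $\A(\zeta;S,\cdot)$ form an entire curve in $\mathbb P^D$. It omits the hyperplane of polynomials vanishing at $T'$, for all but at most $D$ points $T'\in\mathcal S'$. These hyperplanes are in general position, and an entire curve in $\mathbb P^D$ which omits $2D+1$ hyperplanes in general position is constant \cite{Gr}. With our normalization, $\A(\zeta;S,\cdot)$ is therefore independent of $\zeta$. So for all but finitely many $T'\in\mathcal S'$ the value $\A(\zeta;S,T')$ is a non-zero constant, and the same argument shows that $\A(\zeta;\cdot,T')$ is independent of $\zeta$. Hence $\A$ is constant, a contradiction.
\end{proof}

Let $\A:\dd\to\mathbf P$ be a limit of the $\A_k$. It respects all pairs of rulers.

\begin{lem}\label{lem:homog}
There is $m\geq1$ such that for all $\la\in\dd$ and $P\ne0$ the polynomial $\A(\la;P,\cdot)$ has exactly $m$ non-zero roots. Their moduli have the form $b_1(\la)|P|^\sigma,\dots,b_m(\la)|P|^\sigma$.
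\end{lem}

\begin{proof}
Along our segment, the maximum in \eqref{eq:trop} is attained by at least two exponents on a line $\alpha+\sigma\beta=\mathrm{const}$. For an exponent off this line, the deficit from the maximum is a non-negative affine function on the segment, with slope bounded away from $0$. So it tends to infinity at the midpoint. Hence the Newton polygon of $\A(0)$ is a non-trivial segment of this line. It suffices to prove that the Newton polygon of $\A(\la)$ does not depend on $\la$.

Suppose that at some $\la_*$ it is a polygon $N_*$ smaller than the generic one. There are then an exponent $(\alpha,\beta)$ whose coefficient is not identically zero, and a vector $(u,v)$, such that $\alpha u+\beta v>\alpha'u+\beta'v$ for all $(\alpha',\beta')\in N_*$. For $\omega\to\infty$ choose $h,h'$ with
\[
\log|S_h(\la_*)|=\omega u+O(1),\qquad\log|T_{h',\xi_0}(\la_*)|=\omega v+O(1).
\]
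The maps $\la\mapsto[\A(\la;S_hP,T_{h',\xi_0}Q)]$ respect the shifted rulers $S_{h+j}/S_h$ and $T_{h'+j',\xi_0}/T_{h',\xi_0}$, which satisfy (R1). By Hurwitz' theorem and the proof of Lemma \ref{lem:normal}, they form a normal family. At $\la_*$, any limit has all its monomials in $N_*$.

On the other hand, $\omega^{-1}\log|S_h|$ and $\omega^{-1}\log|T_{h',\xi_0}|$ are uniformly bounded harmonic functions, so they are equicontinuous. For $\la\ne\la_*$ close to $\la_*$, the monomial $(\alpha,\beta)$ therefore dominates those of $N_*$ by a factor tending to infinity. At such $\la$ the limit has no monomial in $N_*$. This contradicts its continuity.
\end{proof}

\subsection{Proof of Proposition \ref{prop:slope}}
We measure the position of the roots by a positive harmonic function, so that Harnack's inequality gives constants independent of their number.

Let $\nu$ be the balanced Bernoulli measure on $\Xi$. Put $r_h=|T_{h,\xi_0}(\la)|$ and
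\[
\ell_h(\la,Q)=\int\log\Big|1-\frac Q{T_{h,\xi}(\la)}\Big|\,d\nu(\xi).
\]
By (R2), the set of $\xi$ with $|T_{h,\xi}-Q|\le\e r_h$ has measure at most $C\e^c$. Hence
\[
\big|\ell_h(\la,Q)-\log^+(|Q|/r_h)\big|\le C\min(1,|Q|/r_h).
\]
For $Q\neq0$ let $h(\la,Q)$ be an index with $r_h\asymp|Q|$. For $w>1$ close to $1$, put $H=\sum_{h\in\zz}w^h\ell_h$. By (R1), the logarithmic terms contribute at least $c(w-1)^{-2}-C(w-1)^{-1}$ times $w^{h(\la,Q)}$, and the errors at most $C(w-1)^{-1}$ times $w^{h(\la,Q)}$. So we can fix $w$, depending only on the constants in (R1) and (R2), such that
\begin{equation}\label{eq:H}
H(\la,Q)\asymp w^{h(\la,Q)}.
\end{equation}

For $S=1$ or $S=S'$, let $Q_1,\dots,Q_m$ be the non-zero roots of $\A(\la;S(\la),\cdot)$, and put
\[
U_S(\la)=\sum_{j=1}^mH(\la,Q_j).
\]
The product $\prod_j(1-Q_j/T_{h,\xi})$ is holomorphic in $\la$, and it vanishes identically or nowhere. For each $h$, the first case occurs for at most $m$ values of $\xi$. The series converges locally uniformly, so $U_S$ is harmonic, and it is positive by \eqref{eq:H}. By Harnack's inequality, $U_S(\la)\asymp U_S(0)$ on $\dd_{1/2}$.

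Let $L=\log S'$, so that $|L|\asymp|\mu_\la|^i$ for large $i$. By Lemma \ref{lem:homog}, passing from $S=1$ to $S=S'$ multiplies the moduli of all the roots by the same number $\exp(\sigma\operatorname{Re}L)$. By (R1) and \eqref{eq:H},
\[
1+\big|\log(U_{S'}/U_1)\big|\asymp1+\sigma|\operatorname{Re}L|.
\]
Hence $|\operatorname{Re}L|\le C(|L(0)|+1/\sigma)$ on $\dd_{1/2}$. By the Borel--Carath\'eodory inequality, a bound of the same form holds for $|L|$ on $\dd_{1/4}$.

Since $\mu$ is non-constant, there is $\la_1\in\dd_{1/4}$ with $|\mu_{\la_1}|>|\mu_0|$. We have obtained
\[
|\mu_{\la_1}|^i\le C\big(|\mu_0|^i+1/\sigma\big),
\]
with $C$ independent of $i$ and $D$. Fix $i$ with $|\mu_{\la_1}|^i\ge2C|\mu_0|^i$. Then $\sigma\le2C|\mu_{\la_1}|^{-i}$, and this bound does not depend on $D$.\qed

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Linked curves}
Suppose that Theorem A$'$ fails. Along a subsequence, all homoclinic tangencies of $p$ are then persistent in a fixed neighborhood of $\la=0$, so Proposition \ref{prop:slope} applies. From now on $\la=0$.

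Let $a_0<a_1<\cdots$ be the times $R$ steps before the ends of successive stretches. Put the origin of time at $a_0$, so that $a_{\delta r}=\delta n$. Let $W$, $\varphi$ and $Y_i$ be as in \S\ref{sec:ss} at this time. Let $J_0$ be a longest stretch beginning between times $0$ and $n$, and let $J_m=J_0+mn$. Let $a'_m$ be the time $R$ steps after the beginning of $J_m$, and $Q_m$ the corresponding function. We only use $m\ge\delta+2$.

For a point at time $a_i\le\delta n$ which follows the path, let $\Phi$ be the value of $\varphi$ at its image at time $\delta n$. The zeros of $\Phi$ follow the path forever. We say that a curve $\Delta_P$ at time $a_i$ is \emph{$m$-linked} if the set of its points which follow the path until time $a'_m$ has a component containing more than $\delta$ zeros of $\Phi$, counted with multiplicity. Since $W$ has degree at most $\delta$,
\begin{equation}\label{eq:end}
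\text{no curve $\Delta_P$ at time $\delta n$ is $m$-linked.}
\end{equation}

The constants are chosen in the following order. As $J_0$ has length at least $n/r-1$, by (D1) and (D2) there are $c_0,C_0>0$, independent of $R$ and $m$, with the following property for large $k$. Every point which follows the path beyond the end of $J_m$ satisfies $|Q_m|<e^{-c_0n}$; moreover $\kappa'_{J_m}<e^{-c_0n}$, and $\kappa_I\ge e^{-C_0n}$ for every stretch $I$. Put
\[
\tau=\frac{c_0}{4\sigma_0},\qquad j=\delta+2+\delta r\big(\lceil C_0/\tau\rceil+2\big).
\]
Let $D$ be the degree of $j+2$ periods of the path. Finally let $R=R_0$, as given by Proposition \ref{prop:slope} for this $D$.

There are finitely many pairs $(a_i,a'_m)$ with $i\le\delta r$ and $m\le j$. By Lemma \ref{lem:doubling}, we may assume that for each of them $F/\|F\|_{\rho_*,\rho_*}$ converges to some $F_\infty\not\equiv0$. Write $A=\sum_\beta A_\beta(P)Q^\beta$. We may also assume that the arguments of the non-zero roots of all the $A_\beta$ converge. A ray from $0$ in the $P$-plane is \emph{good} if its argument is none of these finitely many limits.

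\begin{lem}\label{lem:start}
There are arbitrarily small $\rho>0$ such that for large $k$ all the curves $\Delta_P$ at time $0$ with $|P|=\rho$ are $j$-linked.
\end{lem}

\begin{proof}
Let $Q=Q_j$. Choose small $\rho,\rho'$ such that $F_\infty$ has no zero on the torus $\{|P|=\rho,\ |Q|=\rho'\}$. Let $X$ be the component of $z_0$ in the compact set $\{|P|\le\rho,\ |Q|\le\rho'\}\subset M$, and let $X'=X\cap\{|P|=\rho\}$.

We claim that $X'$ is connected. By the maximum principle, each component of a fiber of $Q$ in $X$ is a plane continuum with connected complement. So its boundary, which is its intersection with $X'$, is non-empty and connected. A partition of $X'$ into two closed sets would thus give a partition of $X$, by assigning each fiber component to the part containing its boundary. Both parts would be closed, because a Hausdorff limit of fiber components lies in a single fiber component. This contradicts the connectedness of $X$.

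For large $k$ the function $F$ has no zero on the torus, so $P$ is a locally trivial fibration of $X'$ over the circle. Since $X'$ is connected, the monodromy permutes the components of a fiber transitively.

On $G(Z)$ both $P$ and $Q$ tend to $0$ as $k\to\infty$. So by Proposition \ref{prop:Y} the set $X$ meets each of $Y_0,\dots,Y_\delta$. The function $P$ is a branched covering on $Y_i$, and $|Q|<\rho'$ there. Hence $Y_i$ meets $X'$, and by lifting paths in the circle we see that it meets every component of every fiber. The $Y_i$ are disjoint and $\Phi$ vanishes on them, so each such component contains at least $\delta+1$ zeros of $\Phi$.
\end{proof}

\subsection{Moving along a stretch}

\begin{lem}\label{lem:ray}
Fix a time $a_i\le\delta n$ in a stretch $I$, a good ray, and a constant $c_1>0$. There is $\rho_1>0$ such that the following holds for large $k$ and $\delta+2\le m<j$. If $P,P'$ lie on the ray,
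\[
c_1\kappa_I\le|P|\le|P'|\le\min(\rho_1,e^{\tau n}|P|),
\]
and $\Delta_P$ is $(m+1)$-linked, then $\Delta_{P'}$ is $m$-linked.
\end{lem}

\begin{proof}
Let $Q=Q_m$, and parameterize the ray by $u=\log|P|$. Let $v_1(u)\le v_2(u)\le\cdots$ be the break points of \eqref{eq:trop} as a function of $v$, counted with multiplicity. There are at most $D$ of them. They are continuous, and their graphs make up the non-vertical edges of $\T$.

On a good ray, each root $\zeta$ of $A_\beta$ satisfies $|P-\zeta|\asymp\max(|P|,|\zeta|)$. So $|A_\beta(P)|\asymp\max_\alpha|a_{\alpha\beta}P^\alpha|$. By Lemma \ref{lem:doubling}, if $\rho_1$ is small, $F$ cannot vanish at a point with $P$ on the ray and $|P|,|Q|\le\rho_1$ where one term $A_\beta Q^\beta$ is much larger than all the others. So every such zero satisfies
\begin{equation}\label{eq:near}
\log|Q|=v_q(u)+O(1)\quad\text{for some }q.
\end{equation}

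Let $\mathcal V=[-c_0n,-c_0n/2]$. Let $v(u)$ be the infimum of the $v\in\mathcal V$ such that some component of $\Delta_P\cap\{|Q|<e^v\}$ contains more than $\delta$ zeros of $\Phi$, with $v(u)=-c_0n/2$ if there is none. This property is monotone in $v$. It is locally constant in $(P,v)$ wherever $F(P,\cdot)$ has no zero on $\{|Q|=e^v\}$, since the zeros of $\Phi$ satisfy $|Q|<e^{-c_0n}$. Hence $v(u)$ is continuous. When it lies in the interior of $\mathcal V$, it is the logarithm of the modulus of a zero of $F(P,\cdot)$.

At the initial point $v(u)=-c_0n$, because $\Delta_P$ is $(m+1)$-linked. If $\Delta_{P'}$ is not $m$-linked, then $v(u)$ crosses the interior of $\mathcal V$ from one end to the other on an interval of length at most $\tau n$. At the left end of this interval choose $q$ as in \eqref{eq:near}. Go to the last $u$ for which this $q$ works, choose a new index there, and repeat. This cuts the interval into at most $D$ pieces. On each piece, the increment of $v(u)$ differs by $O(1)$ from that of a single function $v_q$, truncated to $\mathcal V$.

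By Proposition \ref{prop:slope}, the truncated functions have slope at most $\sigma_0$ outside a set of bounded length, and slope at most $D$ everywhere. Therefore
\[
c_0n/2\le\sigma_0\tau n+O(1)=c_0n/4+O(1),
\]
which is false for large $k$.
\end{proof}

\subsection{Crossing a special arrow}

\begin{lem}\label{lem:cross}
Let $i<\delta r$ and $\delta+2\le m<j$, and let $I$ be the stretch containing $a_{i+1}$. For all but finitely many $P_1\in\dd_{\rho_*/2}$ the following holds. Suppose that $\Delta_{P_1}$ at time $a_i$ is $(m+1)$-linked for all large $k$. Then there is $P_2$ on a good ray such that, after extraction, $\Delta_{\kappa_IP_2}$ at time $a_{i+1}$ is $m$-linked.
\end{lem}

\begin{proof}
Let $Q=Q_m$. We may assume that near each special arrow the paths, and the functions $P$, converge. The points at time $a_i$ which follow the path through $I$ then accumulate only on a vertical curve $\Sigma$, the pull-back of a local stable manifold at the beginning of $I$. Exclude the critical values of $P$ on $\Sigma$, and the $P_1$ with $F_\infty(P_1,\cdot)\equiv0$. Choose a small disk $O$ about $P_1$ and a radius $\rho'$ such that $\Sigma$ is unramified over $\overline O$ and $F_\infty\ne0$ on $\overline O\times\{|Q|=\rho'\}$.

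For large $k$, the set $\{P\in O,\ |Q|=\rho'\}$ is an unramified cover of a solid torus, and $\Phi$ has no zero on it. Since $\Delta_{P_1}$ is $(m+1)$-linked, it contains a circle $\Gamma\subset\{|Q|=\rho'\}$ along which $\Phi$ winds more than $\delta$ times. Let $\Theta$ be the component of the cover which contains $\Gamma$. It is a solid torus, fibered by the disks $\{Q=\mathrm{const}\}$, and $\Gamma$ is a section.

As $k\to\infty$, the set $\Theta$ tends to one sheet of $\Sigma$ over $O$. So on $\Theta$ the coordinate $y$ at the beginning of $I$ converges to a non-constant holomorphic function $Y(P)$. The image of $\Theta$ at time $a_{i+1}$ is connected. It accumulates only on the intersection of a horizontal graph with a vertical curve, which is finite. So we may assume that it tends to a point, with first coordinate $x_\infty$.

Let $\hat P$ be the function $P$ at time $a_{i+1}$. Express it in terms of $y$ at the beginning of $I$ and $x$ at time $a_{i+1}$. By (D1), $\hat P=\kappa_I\,y\,e(y,x)$, where $e$ is holomorphic and $|e|\asymp1$. We may assume that $e\to e_\infty$. Then on $\Theta$
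\[
\hat P/\kappa_I\longrightarrow\Psi(P):=Y(P)\,e_\infty(Y(P),x_\infty),
\]
and $\Psi$ is non-constant. Choose $P_*\in O$ with $\Psi'(P_*)\ne0$ and with $P_2:=\Psi(P_*)$ on a good ray.

By Rouch\'e's theorem, each disk $\{Q=\mathrm{const}\}$ of $\Theta$ has exactly one point near $P_*$ at which $\hat P=\kappa_IP_2$. These points form another section of $\Theta$, along which $\Phi$ winds as many times as along $\Gamma$. Its image at time $a_{i+1}$ is a Jordan curve in $\Delta_{\kappa_IP_2}$ which follows the path until $a'_m$. By (iii), so does its interior. The curve is positively oriented, because $Q$ winds positively along it. Its interior therefore contains more than $\delta$ zeros of $\Phi$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem A$'$]
Lemma \ref{lem:start} gives a $j$-linked curve $\Delta_{P_1}$ at time $a_0$, with $P_1$ independent of $k$ and outside the finite set of Lemma \ref{lem:cross}. That lemma gives a $(j-1)$-linked curve $\Delta_{\kappa_IP_2}$ at time $a_1$. Applying Lemma \ref{lem:ray} at most $\lceil C_0/\tau\rceil+1$ times, we move along the ray of $P_2$ to a point which is independent of $k$ and outside the next finite set. We repeat this for each stretch. The index drops by at most $\lceil C_0/\tau\rceil+2$ each time. By the choice of $j$, we reach a $(\delta+2)$-linked curve at time $a_{\delta r}=\delta n$. This contradicts \eqref{eq:end}.
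\end{proof}

\begin{proof}[Proof of Theorem A]
Saddles persist throughout the family. So through any parameter there is a disk on which some saddle has a non-constant stable multiplier. If there were infinitely many sinks with at most $r$ points outside $U$, their periods would tend to infinity. Theorem A$'$ with $f^k_\la=f_\la$ would then give a non-persistent tangency, contrary to weak stability.
\end{proof}

Let us check that the assumption on multipliers holds for a non-constant weakly stable dissipative family in $\Hd$. By \cite[Theorem A]{CD}, a H\'enon map is determined up to finitely many choices by the unstable multipliers of its saddles, listed by period. The inverse of a H\'enon map is conjugate to a H\'enon map, and each conjugacy class meets $\Hd$ in a finite set \cite{FM}. So the same statement holds for stable multipliers. A weakly stable family in $\Hd$ in which all of them are constant is therefore constant.

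\begin{proof}[Proof of Corollary B]
Consider a limit $(f_\la)$ of the disks, and a saddle of $f$. Its continuation moves holomorphically over each disk, in a bounded set, with unstable multiplier outside $\overline\dd$. By Montel's theorem and the open mapping theorem, it persists as a saddle in the limit family. So $(f_\la)$ is weakly stable. If it were non-constant, some saddle would have a non-constant stable multiplier, and Theorem A$'$ would contradict the weak stability of the approximating disks.
\end{proof}

\end{document}
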